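# Factorization of bilinear trace class multipliers: the exact range and the best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Merdy, Todorov and Turowska proved that completely bounded module maps $S^2\times S^2\to S^1$ over von Neumann algebras $M_1,M_2,M_3$ factorize, with equality of norms, when $M_2$ is injective. They asked whether injectivity is necessary. We determine all triples for which factorization holds, and all triples for which it holds with equality of norms. If $M_2$ is not injective and $M_1$ or $M_3$ is infinite-dimensional, the best constant is exactly $\min(\dim M_1,\dim M_3)^{1/2}$. The main tool is a spectral gap that is uniform over all non-injective II$_1$ factors. It also gives a uniform version of Okayasu's recent solution of Haagerup's problem on $\ell^\infty_3$.

## 1. Introduction

Let $M_i\subset B(H_i)$, $i=1,2,3$, be nonzero von Neumann algebras. A bilinear map
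$$\Theta:S^2(H_2,H_3)\times S^2(H_1,H_2)\to S^1(H_1,H_3)$$
is a *module map* if $\Theta(Ty,SxR)=T\Theta(yS,x)R$ for all $R\in M_1'$, $S\in M_2'$, $T\in M_3'$. As in [LTT], $\|\Theta\|_{cb}$ is the completely bounded (cb) norm of its linearization on the operator space projective tensor product of the column space $S^2(H_2,H_3)$ and the row space $S^2(H_1,H_2)$.

The formulas $(R\otimes S)\cdot x=SxR$ and $(S\otimes T)\cdot y=TyS$ extend weak\* continuously to $M_1\bar\otimes M_2^{op}$ and $M_2^{op}\bar\otimes M_3$. We say that $\Theta$ *factorizes* if
$$\Theta(y,x)=\sum_i(b_i\cdot y)(a_i\cdot x),\qquad a_i\in M_1\bar\otimes M_2^{op},\quad b_i\in M_2^{op}\bar\otimes M_3,\tag{1}$$
with finite *cost* $\|\sum a_ia_i^*\|^{1/2}\|\sum b_i^*b_i\|^{1/2}$. Let $\|\Theta\|_f\in[0,\infty]$ be the infimum of the costs, and put
$$K=\sup\{\|\Theta\|_f:\ \Theta\text{ a module map},\ \|\Theta\|_{cb}\le1\}.$$

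### Previous results

One always has $\|\Theta\|_{cb}\le\|\Theta\|_f$. The main theorem of Le Merdy, Todorov and Turowska [LTT, Theorem 6.1] says that if $M_2$ is injective, then every cb module map has a factorization of cost $\|\Theta\|_{cb}$. The necessity of injectivity is left open in [LTT, Remark 6.4].

The closest converse results I know are the following.

* Haagerup [Ha] proved that $N$ is injective if and only if every cb map $\ell^\infty\to N$ is decomposable.
* Sinclair and Smith [SS] deduced that $N$ is injective if every cb bilinear map $N\times N\to N$ factorizes inside $N$. The present problem concerns bilinear maps on the preduals $M_{1*}\times M_{3*}$ instead.
* Okayasu [Ok], building on work of Junge–Le Merdy and Pisier, recently solved a problem of Haagerup. He proved that $N$ is injective if $\|T\|_{dec}=\|T\|_{cb}$ for all $T:\ell^\infty_3\to N$. His theorem gives no lower bound on the discrepancy when $N$ is not injective.

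### New results

Put
$$d=\min(\dim M_1,\dim M_3),\qquad D=\max(\dim M_1,\dim M_3),$$
with values in $\{1,2,\dots,\infty\}$.

**Theorem A.** *There is an absolute constant $\gamma>0$ with the following properties.*

*(a) If $M_2$ is injective, or $d=1$, or $D=2$, then every cb module map $\Theta$ has a factorization of cost $\|\Theta\|_{cb}$. In particular $K=1$.*

*(b) In every other case, $d^{\gamma}\le K\le\sqrt d$.*

*(c) If $M_2$ is not injective and $D=\infty$, then*
$$K=\sqrt d.$$
*Moreover, for finite $d$ and $\varepsilon>0$ there is $D_0(d,\varepsilon)<\infty$ such that $K\ge\sqrt d-\varepsilon$ whenever $M_2$ is not injective and $D\ge D_0(d,\varepsilon)$.*

The injective case of (a) is the theorem of [LTT]. The rest is proved below.

**Corollary B.** *Every cb module map factorizes if and only if $M_2$ is injective or one of $M_1,M_3$ is finite-dimensional. Factorization always holds with equality of norms if and only if $M_2$ is injective, or $M_1=\mathbb C$, or $M_3=\mathbb C$, or $M_1\cong M_3\cong\mathbb C^2$.*

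This answers the question of [LTT] for every choice of $M_1$ and $M_3$. The method also strengthens Okayasu's theorem.

**Theorem C.** *There is an absolute constant $\kappa<1$ with the following properties.*

*(a) Every non-injective II$_1$ factor with separable predual contains unitaries $s,t$ with $s^2=t^3=1$ and $\|1+s\otimes\bar s+t\otimes\bar t\|_{\min}\le3\kappa$.*

*(b) Every non-injective von Neumann algebra $N$ admits a nonzero map $T:\ell^\infty_3\to N$ with $\|T\|_{cb}\le\sqrt\kappa\,\|T\|_{dec}$.*

I do not determine the exact value of $K$ in case (b) of Theorem A when both $M_1$ and $M_3$ are finite-dimensional.

Section 2 proves the upper bounds. Section 3 reduces the lower bounds to finding finite-dimensional subalgebras in suitable relative position. Section 4 proves the uniform spectral gap, Section 5 uses it to construct these subalgebras, and Section 6 concludes.

**Notation.** We write $\mathbb M_k$ for the $k\times k$ matrices. A *matrix subfactor* is a unital copy of some $\mathbb M_k$. A von Neumann subalgebra, possibly with a different unit, is *expected* if it is the range of a completely positive contractive projection.

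Let $\mathcal C$ be the class of non-injective II$_1$ factors with separable predual. If $N\in\mathcal C$, then for every $k$ we have $N\cong\mathbb M_k\otimes Q$ with $Q\in\mathcal C$. Tensor norms are minimal unless stated otherwise. We put $\operatorname{Ad}x=x\otimes\bar x$, which acts on $H\otimes\bar H=S^2(H)$ by $\xi\mapsto x\xi x^*$.

## 2. Symbols and upper bounds

Put $N=M_2^{op}$, which is injective exactly when $M_2$ is. We use three facts from [LTT], all valid for arbitrary $M_2$.

* Each cb module map $\Theta$ has a unique symbol $\varphi\in M_1\bar\otimes N\bar\otimes M_3$, and $\|\varphi\|\le\|\Theta\|_{cb}$. The symbol $R\otimes S\otimes T$ corresponds to $(y,x)\mapsto TySxR$ (Proposition 3.1 and Corollary 4.2). We write $\|\varphi\|_{cb}$ and $\|\varphi\|_f$ for the norms of $\Theta$.
* Formula (1) is equivalent to the weak\* convergent expansion $\varphi=\sum_i(a_i\otimes1)(1\otimes b_i)$ (Lemma 6.2 and the weak\* continuity in Proposition 3.1).
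* If $A\subset M_1$ and $B\subset M_3$ are finite-dimensional unital \*-subalgebras and $\varphi\in A\otimes N\otimes B$, then $\|\varphi\|_{cb}$ is the norm of $\varphi$ in $N\otimes_{\min}(A\otimes_hB)$ (Theorem 4.3, applied to $A,B(H_2),B$).

The Haagerup tensor product $A\otimes_hB$ embeds completely isometrically in the full unital free product by $f\otimes g\mapsto fg$ [Pi, Chapter 5]. Hence, for $\varphi=\sum f_\mu\otimes x_{\mu\nu}\otimes g_\nu$,
$$\|\varphi\|_{cb}=\sup_{\pi,\rho}\Big\|\sum x_{\mu\nu}\otimes\pi(f_\mu)\rho(g_\nu)\Big\|,\tag{2}$$
where $\pi,\rho$ run over unital representations of $A,B$ on a common separable Hilbert space.

If $(f_\mu)$ and $(g_\nu)$ are bases, a factorization of $\varphi$ amounts to writing $x=[x_{\mu\nu}]$ as a product $ab$ of bounded matrices over $N$. With $S=aa^*$ and $T=b^*b$, its cost is
$$\Big\|\sum f_\mu f_{\mu'}^*\otimes S_{\mu\mu'}\Big\|^{1/2}\Big\|\sum T_{\nu\nu'}\otimes g_\nu^*g_{\nu'}\Big\|^{1/2}.\tag{3}$$
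The pairs $(S,T)$ that occur are exactly those with $\begin{pmatrix}S&x\\x^*&T\end{pmatrix}\ge0$, as one sees by taking a square root.

For any von Neumann algebra $N$ and finite-dimensional C\*-algebras $A,B$, let $K_N(A,B)$ be the supremum of $\|\varphi\|_f/\|\varphi\|_{cb}$ over nonzero $\varphi\in A\otimes N\otimes B$.

**Lemma 1.** *(i) $K_N(A,B)=K_N(B,A)$.*

*(ii) If $A\subset M_1$ and $B\subset M_3$ unitally, then $K\ge K_{M_2^{op}}(A,B)$.*

*(iii) If $N_0\subset N$ is expected, then $K_N(A,B)\ge K_{N_0}(A,B)$.*

*Proof.* For (i), take adjoints and exchange the outer tensor factors. In (ii) and (iii), the cb norm does not depend on the ambient algebras, so it suffices to move a factorization into the smaller algebras without increasing its cost. For (ii), apply normal conditional expectations onto $A$ and $B$ to the $a_i$ and $b_i$. For (iii), apply the projection entrywise to the positive block matrix and use (3). ∎

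For $A=\bigoplus_r\mathbb M_{n_r}$ with matrix units $e^r_{ij}$, the *standard basis* is $(f_\mu)=(n_r^{-1/2}e^r_{ij})$. It satisfies $\sum f_\mu f_\mu^*=1$.

**Proposition 2.** *If $d<\infty$, every symbol has a factorization of cost at most $\sqrt d\,\|\varphi\|$. If $M_1\cong M_3\cong\mathbb C^2$, every symbol has a factorization of cost $\|\varphi\|_{cb}$.*

*Proof.* Taking adjoints if necessary, assume that $M_1=\bigoplus_r\mathbb M_{n_r}$ has dimension $d$. Write
$$\varphi=\sum_{r,i,j}e^r_{ij}\otimes b^r_{ij}=\sum_{r,i,j}n_r^{-1/2}e^r_{ij}\otimes n_r^{1/2}b^r_{ij}.$$
The first factors form a row of norm one. For fixed $r,j$ we have $\|\sum_i(b^r_{ij})^*b^r_{ij}\|\le\|\varphi\|^2$. So the second factors form a column of squared norm at most $\sum_rn_r^2\|\varphi\|^2=d\|\varphi\|^2$.

Now let $M_1=M_3=\mathbb C^2$, and identify $\varphi$ with a $2\times2$ matrix $x$ over $N$. Put $X=\begin{pmatrix}1&x\\x^*&1\end{pmatrix}\in\mathbb M_4(N)$. Let $J$ be the real space of self-adjoint matrices supported in the positions $(1,2),(2,1),(3,4),(4,3)$. By (3), it suffices to show that $X+J$ contains a positive matrix when $\|\varphi\|_{cb}\le1$. Positive matrices with unit diagonal form a weak\* compact set, so we may assume $\|\varphi\|_{cb}<1$.

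Suppose that $X+J$ contains no positive matrix. Separating it from the open cone of positive invertible matrices gives a state $\omega$ with $\omega|_J=0$ and $\omega(X)\le0$. The GNS representation of $\omega$ has the form $\mathrm{id}_{\mathbb M_4}\otimes\sigma$, with cyclic vector $(\xi_1,\xi_2,\eta_1,\eta_2)$.

Since $\omega|_J=0$, we have $\sigma(N)\xi_1\perp\sigma(N)\xi_2$ and $\sigma(N)\eta_1\perp\sigma(N)\eta_2$. Put $\xi=\xi_1+\xi_2$ and $\eta=\eta_1+\eta_2$. There are then projections $p_j,q_k\in\sigma(N)'$ with $p_1+p_2=q_1+q_2=1$, $\xi_j=p_j\xi$ and $\eta_k=q_k\eta$. With $Z=\sum\sigma(x_{jk})p_jq_k$, we get
$$0\ge\omega(X)=\|\xi\|^2+\|\eta\|^2+2\operatorname{Re}\langle Z\eta,\xi\rangle,$$
so $\|Z\|\ge1$. A unital C\*-algebra generated by two projections is nuclear, because its irreducible representations have dimension at most two. Therefore, by (2),
$$\|Z\|\le\Big\|\sum x_{jk}\otimes p_jq_k\Big\|\le\|\varphi\|_{cb}<1,$$
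a contradiction. ∎

## 3. A criterion for lower bounds

We use Haagerup's Cauchy–Schwarz inequality ([Ha]; see also [Pi, Chapter 7]):
$$\Big\|\sum x_i\otimes\bar y_i\Big\|\le\Big\|\sum\operatorname{Ad}x_i\Big\|^{1/2}\Big\|\sum\operatorname{Ad}y_i\Big\|^{1/2}.\tag{4}$$

Let $A,B$ be finite-dimensional, with standard bases $(f_\mu),(g_\nu)$. For representations $\alpha,\pi$ of $A$, not necessarily unital, put
$$e(\alpha,\pi)=\sum_\mu\alpha(f_\mu)\otimes\overline{\pi(f_\mu)}=\int_{U(A)}\alpha(v)\otimes\overline{\pi(v)}\,dv,\qquad e_\alpha=e(\alpha,\alpha).$$
These are projections. If $\alpha$ is unital, $e_\alpha$ projects onto the Hilbert–Schmidt operators commuting with $\alpha(A)$.

Let $\alpha:A\to N$ and $\beta:B\to N$ be unital \*-homomorphisms. Let $\pi,\rho$ be any representations of $A,B$ on a common Hilbert space, and let $w$ be an operator on that space. Applying (4) to the families $\alpha(f_\mu)\beta(g_\nu)$ and $\pi(f_\mu)w\rho(g_\nu)$ gives
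$$\|e(\alpha,\pi)(1\otimes\bar w)e(\beta,\rho)\|\le\|w\|\,\|e_\alpha e_\beta\|^{1/2}.\tag{5}$$
Define $c(\alpha,\beta)=\sup\|e(\alpha,\pi)e(\beta,\rho)\|$, the supremum being over unital $\pi,\rho$. Then
$$\|e_\alpha e_\beta\|\le c(\alpha,\beta)\le\|e_\alpha e_\beta\|^{1/2}.\tag{6}$$

**Proposition 3.** *Fix $A,B$ and $c>0$. Suppose that every factor in $\mathcal C$ receives unital \*-homomorphisms $\alpha,\beta$ from $A,B$ with $c(\alpha,\beta)\le c$. Let $N$ be any non-injective von Neumann algebra. Then some nonzero expected subalgebra $N_0\subset N$ with a faithful normal tracial state receives such a pair, and*
$$K_N(A,B)\ge1/c.$$

*Proof.* **Reduction to a finite algebra.** This step is standard, as in [Ha]. We use the permanence properties of injectivity from [Co, §6].

After passing to a central summand, $N$ is semifinite or of type III. In the second case, $N\cong\tilde N\rtimes\mathbb R$ with $\tilde N$ semifinite [Ta, Chapter XII]. The algebra $\tilde N$ is not injective, since crossed products by $\mathbb R$ preserve injectivity. It is expected, by averaging the dual action with an invariant mean.

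Injectivity passes to increasing limits. So a non-injective semifinite algebra has a non-injective corner of finite trace, and that corner has a non-injective countably generated von Neumann subalgebra $N_0$. The algebra $N_0$ is expected in $N$, has a faithful normal tracial state, and has separable predual.

**Passing from factors to $N_0$.** Write $N_0=\int_X^\oplus N_z\,d\mu(z)$ as a direct integral of finite factors. By [Co, Proposition 6.5], the set of $z$ with $N_z\in\mathcal C$ is not null. Discard the finite-dimensional fibres and let the others act on $\ell^2$.

Describe a pair $(\alpha,\beta)$ by the images of the matrix units, in the unit ball of $B(\ell^2)$ with its strong\* topology. Consider the triples $(z,\alpha,\beta)$ such that $\alpha,\beta$ are unital \*-homomorphisms into $N_z$ and $c(\alpha,\beta)\le c$. They form a Borel set: membership in $N_z$ means commutation with countably many Borel fields, and $c(\alpha,\beta)$ is lower semicontinuous.

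The projection of this set to $X$ is analytic and not null. The Jankov–von Neumann selection theorem gives a measurable field of pairs on a set of positive measure. Cut $N_0$ by the corresponding central projection and integrate this field. For separable $\pi,\rho$, the operator $e(\alpha,\pi)e(\beta,\rho)$ is decomposable, with fibres of norm at most $c$. Hence $c(\alpha,\beta)\le c$.

**The test symbol.** The conjugate algebras $\bar A,\bar B$ are isomorphic to $A,B$. Put
$$\varphi=\sum_{\mu,\nu}\bar f_\mu\otimes\alpha(f_\mu)\beta(g_\nu)\otimes\bar g_\nu\in\bar A\otimes N_0\otimes\bar B.$$
By (2), $\|\varphi\|_{cb}=c(\alpha,\beta)\le c$.

On $L^2(N_0)$, the formulas $\pi_1(\bar f)\xi=\xi\alpha(f)^*$ and $\pi_3(\bar g)\xi=\xi\beta(g)^*$ define representations commuting with $N_0$. They therefore give representations $\Pi_1$ of $\bar A\otimes N_0$ and $\Pi_3$ of $N_0\otimes\bar B$. The weak\* continuous linear map
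$$\Pi(\bar f\otimes x\otimes\bar g)=\pi_1(\bar f)\,x\,\pi_3(\bar g)$$
sends $(a\otimes1)(1\otimes b)$ to $\Pi_1(a)\Pi_3(b)$. Thus $\|\Pi(\varphi)\|\le\|\varphi\|_f$. On the trace vector,
$$\Pi(\varphi)1=\sum_{\mu,\nu}\alpha(f_\mu)\beta(g_\nu)\beta(g_\nu)^*\alpha(f_\mu)^*=1.$$
So $\|\varphi\|_f\ge1$, and Lemma 1(iii) finishes the proof. ∎

## 4. A uniform spectral gap

By Connes' theorem [Co], each $N\in\mathcal C$ contains unitaries $u_1,\dots,u_m$ with $\|\sum\operatorname{Ad}u_j\|<m$. We need both $m$ and the gap to be independent of $N$.

**Theorem 4.** *There are absolute constants $m_0\ge2$ and $\lambda_0\in(0,1)$ such that every $N\in\mathcal C$ contains unitaries $u_1,\dots,u_{m_0}$ with*
$$\Big\|\frac1{m_0}\sum_j\operatorname{Ad}u_j\Big\|\le\lambda_0.$$

In this section, $\tau$ is the normalized trace and $\|\cdot\|_2$ is its $L^2$ norm. For a \*-subalgebra $F$, unital or not, $E_F$ is the orthogonal projection onto the $L^2$ closure of $F$. The Hilbert–Schmidt norm is written $\|\cdot\|_{HS}$.

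**Lemma 5.** *Let $N\in\mathcal C$ and $\varepsilon>0$. There are a unitary $u\in N$ and a matrix subfactor $B\subset N$, of arbitrarily large dimension, such that $\|E_F(u)\|_2^2<\varepsilon$ for every matrix subfactor $F\supset B$.*

*Proof.* Let $(x_i)$ be dense in $L^2(N)$, and put $B_0=\mathbb C$. Choose a matrix subfactor $B_n\supset B_{n-1}$ that maximizes $\sum_{i\le n}\|E_{B_n}x_i\|_2^2$ to within $n^{-2}$ among such subfactors. Enlarging $B_n$ does not decrease the sum, so we may assume $\dim B_n\to\infty$.

By Pythagoras, $\|E_Fx_i-E_{B_n}x_i\|_2\le1/n$ for $i\le n$ and every matrix subfactor $F\supset B_n$. Let $R=(\bigcup B_n)''$. By density,
$$\lim_n\ \sup_{F\supset B_n}\|E_F(x)\|_2=\|E_R(x)\|_2\qquad(x\in N).$$
It remains to find a unitary $u$ with $\|E_R(u)\|_2^2<\varepsilon$.

Suppose there is none. We use Christensen's averaging argument [Ch] in the basic construction $\langle N,e_R\rangle$, with its canonical trace $\operatorname{Tr}$. For every unitary $u\in N$,
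$$\operatorname{Tr}(e_Rue_Ru^*)=\|E_R(u)\|_2^2\ge\varepsilon.$$
So the vector of least norm in the $L^2$-closed convex hull of $\{ue_Ru^*\}$ is nonzero. By uniqueness it commutes with $N$, and hence defines an $N$-central state on $\langle N,e_R\rangle$.

The algebra $\langle N,e_R\rangle=(JRJ)'$ is injective, because $R$ is hyperfinite. Composing the state with a conditional expectation onto this algebra gives an $N$-central state on $B(L^2N)$. By [Co], $N$ is injective, a contradiction. ∎

The next lemma adapts the exhaustion argument of [Po1]. It uses Popa's local quantization principle [Po2, Theorem A.1.2]: for a finite subset $X$ of a II$_1$ factor and $\delta>0$, there is a nonzero projection $q$ with
$$\sum_{x\in X}\|qxq-\tau(x)q\|_2^2\le\delta^2\tau(q).\tag{7}$$
We may take $\tau(q)$ arbitrarily small, since (7) passes to at least one member of any finite partition of $q$.

**Lemma 6.** *Let $Q$ be a II$_1$ factor and $\theta,\varepsilon>0$. Let $(y_l)$ be a finite family in $Q$ with $\sum_l\|E_F(y_l)\|_2^2\le\varepsilon$ for every matrix subfactor $F$. Then there is a projection $p\in Q$ with $\tau(1-p)\le\varepsilon/\theta$ such that*
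$$\sum_l\|Py_lP\|_{HS}^2\le\theta\operatorname{Tr}P\tag{8}$$
*for every finite rank projection $P\le p$ on $L^2(Q)$.*

*Proof.* The hypothesis extends to all finite-dimensional \*-subalgebras $F$. Indeed, shrinking the matrix units of $F$ slightly, so that the minimal projections have rational trace, gives a subalgebra of a matrix subfactor.

Take a maximal family $(F_\nu)$ of full matrix subalgebras of $Q$, with nonzero mutually orthogonal units $s_\nu$, such that
$$\sum_l\|E_{F_\nu}(y_l)\|_2^2\ge\theta\tau(s_\nu).$$
Put $p=1-\sum s_\nu$. Applying the hypothesis to finite direct sums of the $F_\nu$ gives $\theta\tau(1-p)\le\varepsilon$.

Suppose that (8) fails for some $P\le p$ of rank $r$. After a small perturbation, the range of $P$ has an orthonormal basis $\eta_1,\dots,\eta_r\in pQ$. Apply (7) to the elements $\eta_i^*\eta_j$ and $\eta_i^*y_l\eta_j$, with $r\tau(q)\le\tau(p)$. The constants implicit below do not depend on $\delta$ or $q$.

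The row $Y=(\eta_1q,\dots,\eta_rq)$ satisfies $\|Y^*Y-1_r\otimes q\|_2=O(\delta)\|q\|_2$. Since $r\tau(q)\le\tau(p)$, its polar part extends to a row $V=(v_1,\dots,v_r)$ with $V^*V=1_r\otimes q$, $VV^*\le p$ and $Y=V|Y|$. The inequality $|1-\sqrt t|\le|1-t|$ gives $\|v_i-\eta_iq\|_2=O(\delta)\|q\|_2$. Consequently,
$$\tau(v_i^*y_lv_j)=\tau(q)\big(\tau(\eta_i^*y_l\eta_j)+O(\delta)\big).$$

The elements $v_iv_j^*$ are matrix units of an algebra $F$ whose unit $s\le p$ has trace $r\tau(q)$. We obtain
$$\frac{\sum_l\|E_F(y_l)\|_2^2}{\tau(s)}=\frac{\sum_{l,i,j}|\tau(v_i^*y_lv_j)|^2}{r\,\tau(q)^2}=\frac1r\sum_l\|Py_lP\|_{HS}^2+O(\delta).$$
For small $\delta$ this exceeds $\theta$, contradicting maximality. ∎

The following is a standard estimate of Cheeger type.

**Lemma 7.** *Let $(y_l)$ be a finite family in $B(H)$ with $\sum y_l^*y_l\le1$ and $\sum y_ly_l^*\le1$. Suppose that (8) holds for all finite rank projections $P$ on $H$, with $0<\theta\le1$. Then $\|\sum\operatorname{Ad}y_l\|\le8\sqrt\theta$.*

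*Proof.* Put $\Phi=\sum\operatorname{Ad}y_l$. For finite rank projections $P,P'$,
$$\operatorname{Tr}(P\Phi(P'))=\sum_l\|Py_lP'\|_{HS}^2\le\min\{\operatorname{Tr}P,\ \operatorname{Tr}P',\ \theta(\operatorname{Tr}P+\operatorname{Tr}P')\}.$$
The third bound comes from (8) applied to $P\vee P'$.

Let $\xi,\eta\ge0$ have finite rank, and put $P_s=1_{(s,\infty)}(\xi)$ and $P'_t=1_{(t,\infty)}(\eta)$. Then
$$\operatorname{Tr}(\xi\Phi(\eta))=\int_0^\infty\!\!\int_0^\infty\operatorname{Tr}(P_s\Phi(P'_t))\,ds\,dt,\qquad\|\xi\|_{HS}^2=2\int_0^\infty s\operatorname{Tr}P_s\,ds.$$
Use the first bound where $t\le\sqrt\theta\,s$, the second where $s\le\sqrt\theta\,t$, and the third elsewhere. This gives
$$\operatorname{Tr}(\xi\Phi(\eta))\le\sqrt\theta\,(\|\xi\|_{HS}^2+\|\eta\|_{HS}^2).$$
By homogeneity, the right side may be replaced by $2\sqrt\theta\,\|\xi\|_{HS}\|\eta\|_{HS}$. Finally, a general $\xi$ splits into four positive parts whose norms sum to at most $2\|\xi\|_{HS}$, and likewise for $\eta$. ∎

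*Proof of Theorem 4.* We use the existence of quantum expanders [Has]. There is an absolute integer $m_1$ such that, for all large $k$, some unitaries $v_1,\dots,v_{m_1}\in\mathbb M_k$ satisfy
$$\Big\|\frac1{m_1}\sum_j\operatorname{Ad}v_j-P_k\Big\|\le\frac12,\tag{9}$$
where $P_k$ is the orthogonal projection of $S^2(\mathbb C^k)$ onto the scalars.

Put $\theta=1/6400$ and $\varepsilon=\theta/100$. Take $u$ and $B\cong\mathbb M_k$ from Lemma 5, with $k$ large enough for (9). Write $N=\mathbb M_k\otimes Q$, acting on $\mathbb C^k\otimes L^2(Q)$. Write $u=[u_{ab}]$ and put $y_{ab}=k^{-1/2}u_{ab}$. Then $\sum y_{ab}^*y_{ab}=\sum y_{ab}y_{ab}^*=1$, and for every matrix subfactor $F\subset Q$,
$$\sum_{a,b}\|E_F(y_{ab})\|_2^2=\|E_{\mathbb M_k\otimes F}(u)\|_2^2<\varepsilon.$$

Lemma 6 gives a projection $p\in Q$ with $\tau(1-p)\le1/100$. Put $e=P_k\otimes\operatorname{Ad}p$. By Lemma 7 on $pL^2(Q)$,
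$$\|e(\operatorname{Ad}u)e\|=\Big\|\sum_{a,b}\operatorname{Ad}(py_{ab}p)\Big\|\le\frac1{10}.\tag{10}$$

Regard $p$ as an element of $N$. Choose unitaries $w_1=1,w_2,\dots,w_{100}\in N$ such that the projections $w_l^*(1-p)w_l$ are mutually orthogonal. Our family consists of $u$, the $v_j$ and the $w_l$, so $m_0=m_1+101$.

Let $\xi$ be a Hilbert–Schmidt operator of norm one; all vector norms below are Hilbert–Schmidt norms. Let $\delta$ be the maximum of $\|v\xi v^*-\xi\|$ over the family. By (9),
$$\|\xi-(P_k\otimes1)\xi\|\le2\delta.$$
By orthogonality, some $l$ satisfies $\|(1-p)w_l\xi w_l^*\|\le1/10$. Hence $\|(1-p)\xi\|\le1/10+\delta$. The same argument applies to $\xi^*$, so
$$\|\xi-e\xi\|\le\frac15+4\delta.$$
Together with (10), this gives
$$\frac9{10}\le\|\xi-e(\operatorname{Ad}u)e\xi\|\le2\|\xi-e\xi\|+\delta\le\frac25+9\delta.$$
Thus $\delta\ge1/18$. Since the family contains $1$, the parallelogram law gives
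$$\Big\|\sum_j\operatorname{Ad}u_j\Big\|\le m_0-2+\sqrt{4-18^{-2}}<m_0.\qquad∎$$

Taking all products of length $n$ shows that every $Q\in\mathcal C$ contains unitaries $(u_r)_{r\in\mathbb Z_m}$ with
$$\Big\|\sum_r\operatorname{Ad}u_r\Big\|\le m\lambda,\qquad m=m_0^n,\quad\lambda=\lambda_0^n.\tag{11}$$
Because $m$ and $\lambda$ do not depend on $Q$, we can fix a matrix size $k$ in terms of $m$, write $N=\mathbb M_k\otimes Q$, and only then choose the unitaries in $Q$.

## 5. Constructing the subalgebras

### Many abelian subalgebras

The next construction is an operator-valued variant of Diţă's construction of complex Hadamard matrices [Di].

**Proposition 8.** *Let $m,\lambda$ be as in (11), and let $L\ge2$. Let $\Omega$ be the set of $L\times L$ matrices over $\mathbb Z_m$. Every $N\in\mathcal C$ receives unital \*-homomorphisms $\beta_1,\dots,\beta_L$ from $\ell^\infty(\Omega)$ with*
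$$\|e_{\beta_i}e_{\beta_j}\|\le\lambda\qquad(i\ne j).$$

*Proof.* Write $N=B(\ell^2(\Omega))\otimes Q$, and choose $(u_r)$ in $Q$ satisfying (11). Put $q=m^L$. Splitting a matrix into its rows identifies $\ell^2(\Omega)$ with $(\mathbb C^q)^{\otimes L}$.

Let $\mathsf F_i$ be the unitary Fourier matrix $\mathsf F\in\mathbb M_q$ acting on the $i$th tensor factor. Let $W_i\in N$ be the diagonal unitary with entries
$$W_i(\omega)=\prod_{l<i}u_{\omega_{il}+\omega_{li}},$$
the product being taken in increasing order of $l$. Let $\Delta$ be the diagonal embedding of $\ell^\infty(\Omega)$, and define
$$\beta_i=(\mathsf F_iW_i)^*\Delta(\cdot)\,\mathsf F_iW_i.$$

Fix $i>j$ and put $x=\mathsf F_iW_iW_j^*\mathsf F_j^*$. Then
$$\|e_{\beta_i}e_{\beta_j}\|=\|e_\Delta(\operatorname{Ad}x)e_\Delta\|=\big\|[\operatorname{Ad}x_{\omega\omega'}]_{\omega,\omega'}\big\|.$$
The last matrix is block diagonal with respect to the rows of $\omega$ other than $i$ and $j$, so fix those rows.

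Let $V(a,b)$ be the value of $W_iW_j^*$ when row $i$ is $a$ and row $j$ is $b$. Indexing by (row $i$, row $j$), we have
$$x_{(a',b),(a,b')}=\mathsf F_{a'a}\,V(a,b)\,(\mathsf F^*)_{bb'}.$$
Thus $\operatorname{Ad}x_{(a',b),(a,b')}=q^{-2}\operatorname{Ad}V(a,b)$, independently of $a'$ and $b'$. The $q\times q$ matrix of ones has norm $q$, so the norm to be estimated is
$$q^{-1}\big\|[\operatorname{Ad}V(a,b)]_{b,a}\big\|.$$

Split this matrix into a $(q/m)\times(q/m)$ array of $m\times m$ blocks, by fixing all coordinates of $a,b$ except $\omega_{ij}$ and $\omega_{ji}$. These two coordinates occur in exactly one factor of $W_i$, and in no factor of $W_j$. Within a block we therefore have
$$V(a,b)=C\,u_{\omega_{ij}+\omega_{ji}}\,C'$$
for fixed unitaries $C,C'$. By Fourier diagonalization and (4), each block has norm
$$\big\|[\operatorname{Ad}u_{r+r'}]_{r,r'}\big\|=\max_{\chi\in\widehat{\mathbb Z}_m}\Big\|\sum_r\chi(r)\operatorname{Ad}u_r\Big\|\le m\lambda.$$
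Hence $\|e_{\beta_i}e_{\beta_j}\|\le q^{-1}(q/m)\,m\lambda=\lambda$. ∎

### The sharp constant

**Proposition 9.** *Let $A$ have finite dimension $d\ge2$. Take $m,\lambda,\Omega$ as in Proposition 8 with $L=d^2$, and put $B=\bigoplus_{i=1}^L\ell^\infty(\Omega)$. Every $N\in\mathcal C$ receives unital \*-homomorphisms $\alpha,\beta$ from $A,B$ with*
$$c(\alpha,\beta)^2\le\frac1d+d^3\sqrt\lambda.$$

*Proof.* Embed $A=\bigoplus\mathbb M_{n_r}$ in $\mathbb M_d$ by its left regular representation. The normalized trace satisfies $\operatorname{tr}(e^r_{ii})=n_r/d$, so $(\sqrt d\,f_\mu)$ is an orthonormal basis of $L^2(A,\operatorname{tr})$.

Choose another orthonormal basis $h_1=1,h_2,\dots,h_d$. Then $\|h_l\|\le\sqrt d$, and $\operatorname{tr}h_l=0$ for $l\ge2$. The tensor $\sum h_l\otimes\bar h_l$ does not depend on the orthonormal basis. So, for unital $\alpha,\pi$,
$$e(\alpha,\pi)=\frac1d\Big(1+\sum_{l=2}^d\alpha(h_l)\otimes\overline{\pi(h_l)}\Big).\tag{12}$$

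Write $N=\mathbb M_L\otimes\mathbb M_d\otimes Q$. Let $z_1,\dots,z_L$ be the Weyl unitaries of $\mathbb M_d$, so that $L^{-1}\sum z_ihz_i^*=\operatorname{tr}(h)1$. With $\mathsf F$ the unitary Fourier matrix of size $L$, define
$$\alpha(h)=(\mathsf F\otimes1)\operatorname{diag}(z_ihz_i^*)(\mathsf F^*\otimes1)\in\mathbb M_L\otimes\mathbb M_d.$$
Every diagonal block $\alpha(h)_{ii}$ equals $\operatorname{tr}(h)1$. Take $\beta_1,\dots,\beta_L$ with values in $Q$ from Proposition 8, and put
$$\beta(b_1,\dots,b_L)=\sum_ie_{ii}\otimes1\otimes\beta_i(b_i).$$

Let $\pi,\rho$ be unital representations of $A,B$ on a common space. Let $\rho_i$ be the restriction of $\rho$ to the $i$th summand, and put $e=e(\beta,\rho)$. For $l\ge2$,
$$e\big(\alpha(h_l)\otimes\overline{\pi(h_l)}\big)e=\sum_{i\ne j}e_{ij}\otimes\alpha(h_l)_{ij}\otimes e(\beta_i,\rho_i)\big(1\otimes\overline{\pi(h_l)}\big)e(\beta_j,\rho_j).$$
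By (5), this has norm at most $L\|h_l\|^2\sqrt\lambda\le d^3\sqrt\lambda$. Now (12) gives
$$\|e(\alpha,\pi)e\|^2=\|e\,e(\alpha,\pi)\,e\|\le\frac1d+d^3\sqrt\lambda.\qquad∎$$

### The two smallest cases

**Proposition 10.** *There is an absolute constant $c_0\in(0,1)$ such that, for $B=\mathbb C^3$ and for $B=\mathbb M_2$, every $N\in\mathcal C$ receives unital \*-homomorphisms $\alpha,\beta$ from $\mathbb C^2,B$ with $\|e_\alpha e_\beta\|\le c_0$.*

*Proof.* Let $G=G_1*G_2$, where $G_1=\mathbb Z_2$, and $G_2$ is $\mathbb Z_3$ or $\mathbb Z_2^2$ respectively. The kernel of $G\to G_1\times G_2$ is free of rank at least two. So $G$ has a free normal subgroup $\Lambda$ of finite index $r$ and rank at least $m_0$.

Fix coset representatives $g_1,\dots,g_r$ and distinct elements $s_1,\dots,s_{m_0}$ of a free basis of $\Lambda$. Let $S$ be the family $(g_is_jg_i^{-1})_{i,j}$, of size $rm_0$. Let $\ell$ bound the word lengths of its members with respect to $G_1\cup G_2$. None of these choices depends on $N$.

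Write $N=\mathbb M_2\otimes\mathbb M_r\otimes Q$. Choose a homomorphism $\psi:\Lambda\to U(Q)$ sending the $s_j$ to the unitaries of Theorem 4. Induce it to $\Psi:G\to U(\mathbb M_r\otimes Q)$, so that
$$\Psi(s)=\operatorname{diag}\big(\psi(g_i^{-1}sg_i)\big)\qquad(s\in\Lambda).$$

Let $v:G\to U(2)$ be trivial in the first case. In the second case, let it be a projective representation that is trivial on $G_1$ and is given by the Pauli matrices on $G_2$. Put $U(g)=v(g)\otimes\Psi(g)$.

Then $\operatorname{Ad}U$ is a unitary representation of $G$. The restrictions of $U$ to $G_1$ and $G_2$ define unital \*-homomorphisms $\alpha$ of $\mathbb C^2$ and $\beta$ of $B$; in the second case, $\beta(v(g))=U(g)$ for $g\in G_2$. The ranges of $e_\alpha$ and $e_\beta$ are the $G_1$-fixed and $G_2$-fixed vectors.

For each $i$, the family $(\psi(g_i^{-1}sg_i))_{s\in S}$ includes the unitaries of Theorem 4. Therefore
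$$\Big\|\frac1{|S|}\sum_{s\in S}\operatorname{Ad}\psi(g_i^{-1}sg_i)\Big\|\le\lambda_1:=1-\frac{1-\lambda_0}r.$$
After reordering tensor factors, $\sum_{s\in S}\operatorname{Ad}U(s)$ is a direct sum over $i$ of operators $\sum_s\psi(g_i^{-1}sg_i)\otimes W_s$ with $W_s$ unitary. By (4),
$$\Big\|\frac1{|S|}\sum_{s\in S}\operatorname{Ad}U(s)\Big\|\le\sqrt{\lambda_1}.$$

Let $\xi$ be a unit vector in the range of $e_\beta$, and put $\delta=\|\xi-e_\alpha\xi\|$. Each element of $G_1\cup G_2$ moves $\xi$ by at most $2\delta$. Each element of $S$ therefore moves it by at most $2\ell\delta$, and so $1-\sqrt{\lambda_1}\le2\ell\delta$. It follows that
$$\|e_\alpha e_\beta\|^2\le1-\Big(\frac{1-\sqrt{\lambda_1}}{2\ell}\Big)^2.$$
Take for $c_0$ the larger of the two resulting bounds on $\|e_\alpha e_\beta\|$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Part (a) and the upper bound $K\le\sqrt d$ follow from [LTT, Theorem 6.1] and Proposition 2.

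Assume that $M_2$ is not injective. We use Lemma 1 and Proposition 3 throughout. Note that a von Neumann algebra of dimension at least $k^2$ contains a unital copy of $\mathbb C^k$.

*(b)* Here $d\ge2$ and $D\ge3$. So one of $M_1,M_3$ contains $\mathbb C^2$ unitally, and the other contains $\mathbb C^3$ or $\mathbb M_2$ unitally. Proposition 10 and (6) give
$$K\ge c_0^{-1/2}>1.\tag{13}$$
If $d\ge m_0^{8n}$, both algebras contain $\mathbb C^{m_0^{4n}}$ unitally. Proposition 8 with $L=2$, together with (6), then gives
$$K\ge\lambda_0^{-n/2}.\tag{14}$$

In particular, $K=\infty$ when $d=\infty$. For $m_0^8\le d<\infty$, take
$$n=\Big\lfloor\frac{\log d}{8\log m_0}\Big\rfloor\ge\frac{\log d}{16\log m_0}$$
in (14). For $d<m_0^8$, use (13). In all cases $K\ge d^\gamma$, where
$$\gamma=\min\Big\{\frac{\log(1/\lambda_0)}{32\log m_0},\ \frac{\log(1/c_0)}{16\log m_0}\Big\}.$$

*(c)* The cases $d=1$ and $d=\infty$ are already settled. For $2\le d<\infty$, choose $n$ with
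$$\big(d^{-1}+d^3\lambda_0^{n/2}\big)^{-1/2}\ge\sqrt d-\varepsilon.$$
The abelian algebra $B$ of Proposition 9 depends only on $d$ and $n$. If $D\ge D_0:=(\dim B)^2$, it embeds unitally in the larger of $M_1,M_3$. Taking for $A$ the smaller one gives $K\ge\sqrt d-\varepsilon$. When $D=\infty$, let $\varepsilon\to0$. ∎

**Proof of Corollary B.** By Theorem A, it only remains to show that $K<\infty$ if every cb module map factorizes. The norm $\|\cdot\|_f$ is complete on the factorizable maps: to sum an absolutely convergent series, balance the row and column norms in nearly optimal factorizations and concatenate them. The cb module maps form a Banach space, and $\|\cdot\|_{cb}\le\|\cdot\|_f$. If the two spaces coincide, the open mapping theorem gives $K<\infty$. ∎

**Proof of Theorem C.** Suppose that $\alpha,\beta$ are unital representations of $\mathbb C^2,\mathbb C^3$ with $\|e_\alpha e_\beta\|\le\sqrt{c_0}$. Let $s,t$ be the images of the generators of $\mathbb Z_2,\mathbb Z_3$.

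If $\operatorname{Ad}s$ and $\operatorname{Ad}t$ both move a unit vector $\xi$ by at most $\delta$, then $\|\xi-e_\alpha e_\beta\xi\|\le2\delta$. Hence $\delta\ge\delta_0:=(1-\sqrt{c_0})/2$. By the parallelogram law,
$$\|1+\operatorname{Ad}s+\operatorname{Ad}t\|\le1+\sqrt{4-\delta_0^2}=:3\kappa<3.$$
Part (a) now follows from Proposition 10.

For (b), Propositions 3 and 10 and inequality (6) provide such a pair in an expected tracial subalgebra $N_0\subset N$. Define
$$T(z_1,z_2,z_3)=z_11_{N_0}+z_2s+z_3t.$$
Its cb norm is the supremum of $\|1\otimes\bar w_1+s\otimes\bar w_2+t\otimes\bar w_3\|$ over matrix contractions $w_i$. By (4), this is at most $3\sqrt\kappa$.

Composing with the projection onto $N_0$ does not increase the decomposable norm. That norm dominates the norm of
$$T\otimes\mathrm{id}:\ell^\infty_3\otimes_{\max}\bar N_0\to N_0\otimes_{\max}\bar N_0$$
(see [PR, §4]). The unitary $(1,\bar s,\bar t)$ is sent to $1+s\otimes\bar s+t\otimes\bar t$. Under the left and right actions on $L^2(N_0)$, this element multiplies the trace vector by $3$. Hence $\|T\|_{dec}\ge3$. ∎
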